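\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\PSH}{\textup{PSH}}
\newcommand{\Ric}{\textup{Ric}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\eps}{\varepsilon}

\title{Peak sections, interpolation of norms, and a short proof of Finsler quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas and Wu showed that envelopes of Griffiths negative Finsler metrics quantize the solution of a homogeneous complex Monge--Amp\`ere equation on the product of a strongly pseudoconvex domain and a polarized manifold. We give a short proof of their theorem in its full generality. The main step is one application of H\"ormander's $L^2$ estimate on the product. We do not use positivity of direct images, the Ohsawa--Takegoshi theorem, regularization of potentials, or a priori estimates. Existence, uniqueness and continuity of the solution are proved along the way.
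\end{abstract}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$, and let $(L,h)\to X$ be a Hermitian holomorphic line bundle whose curvature $\omega:=i\Theta(h)$ is K\"ahler. Let $D$ be a relatively compact strongly pseudoconvex domain in a complex manifold $Y$ of dimension $m\geq 1$. Thus $D=\{\rho<0\}$ and $\partial D=\{\rho=0\}$ for a smooth strictly plurisubharmonic (psh) function $\rho$ defined near $\overline D$. Throughout, we fix boundary data
\[
v\in C(\partial D\times X),\qquad v_\zeta:=v(\zeta,\cdot)\in\PSH(X,\omega)\ \text{ for all }\zeta\in\partial D .
\]
Darvas and Wu \cite{DW22} attach to $v$ a solution of a Monge--Amp\`ere equation and a sequence of interpolation problems for norms on finite dimensional spaces. Their main theorem says that the solutions of the latter converge to the former. The purpose of this note is to give a simpler proof of that theorem.

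\paragraph{The Dirichlet problem.} With $\pi:Y\times X\to X$ the projection, the equation is
\begin{equation}\label{eq: dirichlet}
\begin{cases}
(\pi^*\omega+i\ddbar u)^{n+m}=0 \ \text{ on } D\times X,\\
u\in\PSH(D\times X,\pi^*\omega),\\
u=v \ \text{ on }\partial D\times X,
\end{cases}
\end{equation}
understood in the sense of Bedford--Taylor. It includes the geodesic equation in the space of K\"ahler potentials, which is the case of an annulus with rotation invariant data. For earlier work on \eqref{eq: dirichlet}, see \cite{BD12,Bl13}. The quantization theorem refers to the solution, so we also prove that it exists.

\begin{theorem}[{\cite[Theorem 1.2]{DW22}}]\label{thm: dirichlet intro}
The problem \eqref{eq: dirichlet} has exactly one solution $u\in C(\overline D\times X)$.
\end{theorem}

\paragraph{Finsler quantization.} Put $E_k:=H^0(X,L^k)$, and write $|\cdot|$ for the pointwise norm given by $h^k$. For $\varphi\in C(X)$, the Hilbert norm on $E_k$ and its dual on $E_k^*$ are
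\[
H_k(\varphi)(s):=\Big(\int_X|s|^2e^{-k\varphi}\,\omega^n\Big)^{1/2},\qquad
H_k^*(\varphi)(\xi):=\sup_{H_k(\varphi)(s)\leq1}|\xi(s)| .
\]
As $\varphi$ increases, $H_k(\varphi)$ decreases and $H_k^*(\varphi)$ increases.

A \emph{Finsler metric} on $E_k^*$ is a function $G\geq 0$ that vanishes only at $0$ and satisfies $G(\lambda\xi)=|\lambda|G(\xi)$ for $\lambda\in\mathbb C$. For $x\in X$, let $\ev_x\in E_k^*$ be evaluation at $x$ followed by a unit covector of $L^k_x$, so that $|\ev_x(s)|=|s(x)|$. The dual Fubini--Study map is
\[
FS_k^*(G)(x):=\frac2k\log G(\ev_x),
\]
which does not depend on the unit covector.

A family $(V_z)_{z\in D}$ of Finsler metrics on $E_k^*$ is \emph{Griffiths negative} if $(z,\xi)\mapsto V_z(\xi)$ is psh on $D\times E_k^*$. Let $F_v^{\mathcal M,k}$ be the set of Griffiths negative families with
\begin{equation}\label{eq: boundary}
\limsup_{(z,\xi')\to(\zeta,\xi)}V_z(\xi')\leq H_k^*(v_\zeta)(\xi),\qquad \zeta\in\partial D,\ \xi\in E_k^*.
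\end{equation}
Let $F_v^{\mathcal N,k}\subset F_v^{\mathcal M,k}$ consist of those for which every $V_z$ is a norm. The quantum solutions are the envelopes
\[
U^{\mathcal N,k}:=\sup_{V\in F_v^{\mathcal N,k}}V\ \leq\ U^{\mathcal M,k}:=\sup_{V\in F_v^{\mathcal M,k}}V .
\]
Both sets contain the constant family $H_k^*(\min v)$. By the maximum principle, both envelopes are at most $H_k^*(\max v)$.

\begin{theorem}[{\cite[Theorem 1.3]{DW22}}]\label{thm: main}
Let $u$ be the solution of \eqref{eq: dirichlet}. As $k\to\infty$,

\noindent(i) $\|FS_k^*(U^{\mathcal N,k})-u\|_{C^0(D\times X)}\to0$,

\noindent(ii) $\|FS_k^*(U^{\mathcal M,k})-u\|_{C^0(D\times X)}\to0$.
\end{theorem}

The upper bound $FS_k^*(U^{\mathcal M,k})\leq u+o(1)$ follows from the mean value inequality, and we prove it as in \cite{DW22}. The difficulty is the lower bound, which needs large elements of $F_v^{\mathcal N,k}$. Darvas and Wu take $z\mapsto H_k^*(\psi_z)$, where $\psi$ is a perturbation of $u$. They show that it is Griffiths negative by Berndtsson's theorem on direct images \cite{Brn09}, and that it is large by the Ohsawa--Takegoshi theorem \cite{OT87}. Their argument also draws on the regularization theorem of \cite{BK07}, the regularity of envelopes \cite{Brm19} and, for Theorem \ref{thm: dirichlet intro}, the a priori estimates of \cite{Bl13}.

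Our starting point is that a supremum can be bounded below one point at a time. A competitor only has to be large at a single pair $(z,\ev_x)$, and for this one holomorphic section $S$ of $\pi^*L^k$ is enough. We take
\[
V_z(\xi)=\max\big\{|\xi(S_z)|,\ H_k^*(\min v)(\xi)\big\},\qquad S_z:=S(z,\cdot)\in E_k .
\]
This family is visibly Griffiths negative, and it satisfies \eqref{eq: boundary} as soon as $H_k(v_\zeta)(S_\zeta)\leq1$ on $\partial D$. For $S$ we use a peak section on a neighborhood of $\overline D\times X$. Its weight is obtained by continuing $u$ across the boundary, up to a small error, with the barriers that also give Theorem \ref{thm: dirichlet intro}.

Apart from textbook properties of psh functions, we quote two results, both stated in Section \ref{sec: prelim}. They are H\"ormander's estimate and the Bedford--Taylor description of maximal psh functions. Nothing from \cite{DW22} is assumed. In particular, we neither use nor reprove the Monge--Amp\`ere characterization of $U^{\mathcal M,k}$ in \cite[Theorem 1.1]{DW22}.

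\paragraph{Relation to earlier work.} For geodesics and for $m=1$, quantization goes back to Phong--Sturm \cite{PS06}, Berndtsson \cite{Brn09b} and Berman--Keller \cite{BK12}. Since \cite{DW22}, Wu \cite{Wu23} has quantized a Wess--Zumino--Witten type equation using a new form of Berndtsson's theorem. Finski \cite[Theorem 1.5]{Fi25} has quantized geodesics on big line bundles by complex interpolation, with convergence outside a pluripolar set. We know of no proof of Theorem \ref{thm: main} for general $D$ other than the original one.

The tools below are classical, and our contribution is to combine them in this setting. Testing an interpolation norm against holomorphic families of vectors is Calder\'on's method \cite{Ca64}, developed for families of spaces in \cite{CCRSW82,Sl88,CS93}. Suprema of the seminorms $|\xi(S_z)|$ are also used to produce Griffiths negative metrics in \cite{DWZZ18,Li26}. Approximating psh functions by logarithms of holomorphic ones is an idea of Bremermann \cite{Br56}. The peak sections come from the H\"ormander--Bombieri technique \cite{Ho65,Bo70}, as used by Tian \cite{Ti90} and Demailly \cite{De92}. Section \ref{sec: dirichlet} is the Perron--Bremermann method \cite{Br59}, with Walsh's translation argument \cite{Wa68} carried out in one chart around a maximum point. Similar localizations appear in \cite{HL11} and \cite[Lemma 4.7]{GN16}.

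\paragraph{Organization.} Section \ref{sec: prelim} fixes conventions and states the two quoted results. We prove Theorem \ref{thm: dirichlet intro} in Section \ref{sec: dirichlet} and Theorem \ref{thm: main} in Section \ref{sec: quantization}.

\section{Preliminaries}\label{sec: prelim}

Choose a neighborhood $W$ of $\overline D$ that is relatively compact in the domain of $\rho$, and $c_0>0$ with $\rho>c_0$ on $\partial W$. From now on we replace $Y$ by $\{z\in W:\rho(z)<c_0\}$, and set
\[
M:=Y\times X,\qquad N:=m+n,\qquad \Omega:=\pi^*\omega+i\ddbar\rho .
\]
Then $\rho$ is bounded and $-\log(c_0-\rho)$ is a smooth psh exhaustion of $M$. In other words, $M$ is weakly pseudoconvex. The form $\Omega$ is K\"ahler on a neighborhood of the compact closure of $M$, so $\Ric\,\Omega\geq-C\Omega$. Functions on $X$ or $Y$ are regarded as functions on $M$, and we write $L$ for $\pi^*L$. We allow psh functions to be identically $-\infty$. The upper and lower semicontinuous regularizations of $f$ are $f^*$ and $f_*$.

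A psh function $f$ on an open set $O\subset\mathbb C^N$ is \emph{maximal} if the following holds for every open $B\Subset O$: if $g$ is upper semicontinuous on $\overline B$, psh in $B$, and $g\leq f$ on $\partial B$, then $g\leq f$ in $B$.

\begin{theorem}[{\cite{BT76,BT82}; see \cite[Theorem 4.4.2]{Kl91}}]\label{thm: BT}
A locally bounded psh function $f$ on an open subset of $\mathbb C^N$ is maximal if and only if $(i\ddbar f)^N=0$.
\end{theorem}

The second result is H\"ormander's estimate, in the form given by Demailly. We state it for $(0,1)$-forms. It is the usual statement for $(N,1)$-forms, applied to $F\otimes K_M^{-1}$.

\begin{theorem}[{\cite{Ho65,De82}; see \cite[Corollary 5.3]{De12}}]\label{thm: hormander}
Let $(M,\Omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $N$. Let $F\to M$ be a holomorphic line bundle with a possibly singular Hermitian metric $H$ such that $i\Theta(H)+\Ric\,\Omega\geq\Omega$ as currents. For every square integrable $\bar\partial$-closed $F$-valued $(0,1)$-form $\alpha$, there is a section $f$ of $F$ with
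\[
\bar\partial f=\alpha,\qquad \int_M|f|_H^2\,\Omega^N\leq\int_M|\alpha|^2_{H,\Omega}\,\Omega^N .
\]
\end{theorem}

\section{Barriers and the Dirichlet problem}\label{sec: dirichlet}

Let $\mathcal F$ be the set of $\varphi\in\PSH(D\times X,\pi^*\omega)$ such that $\limsup_{z\to\zeta}\varphi(z,x)\leq v(\zeta,x)$ for all $(\zeta,x)\in\partial D\times X$. Define
\begin{equation}\label{eq: perron}
u:=\sup_{\varphi\in\mathcal F}\varphi\ \text{ on }D\times X,\qquad u:=v\ \text{ on }\partial D\times X .
\end{equation}
The boundary behavior of $u$ is controlled by barriers that depend on $z$ alone.

\begin{lemma}\label{lem: barrier}
For $\zeta\in\partial D$ and $\eps>0$, there is a bounded smooth psh function $\beta$ on $Y$ such that
\[
\beta(\zeta)=-\eps,\qquad v_\zeta+\beta\leq v\leq v_\zeta-\beta\ \text{ on }\partial D\times X .
\]
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(Y,[0,1])$ with $\theta(\zeta)=1$, and with support so small that $|v_z-v_\zeta|\leq\eps$ for $z\in\partial D\cap\operatorname{supp}\theta$. For large $A$, the function $\beta:=-\eps-2\|v\|_{C^0}(1-\theta)+A\rho$ is psh. On $\partial D$ it satisfies $\beta(z)\leq-\sup_X|v_z-v_\zeta|$.
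\end{proof}

\begin{theorem}\label{thm: dirichlet}
The function $u$ in \eqref{eq: perron} is continuous on $\overline D\times X$, and it is the only continuous solution of \eqref{eq: dirichlet}.
\end{theorem}

\begin{proof}
\emph{Boundary values.} Let $\beta$ be as in Lemma \ref{lem: barrier}. Then $v_\zeta+\beta\in\mathcal F$. If $\varphi\in\mathcal F$ and $x\in X$, then $\varphi(\cdot,x)+\beta$ is psh on $D$, with upper limit at most $v_\zeta(x)$ at every boundary point. By the maximum principle,
\[
v_\zeta+\beta\leq u\leq u^*\leq v_\zeta-\beta\quad\text{on }D\times X .
\]
Since $\zeta$ and $\eps$ are arbitrary, $u^*$ is bounded and tends to $v$ at each point of $\partial D\times X$. Hence $u^*\in\mathcal F$, and so $u=u^*$.

\emph{The equation.} Consider a chart of $D\times X$ in which $\pi^*\omega=i\ddbar\gamma$. Let $B$ and $g$ be as in the definition of maximality, with $g\leq\gamma+u$ on $\partial B$. Replacing $u$ by $\max(u,g-\gamma)$ inside $B$ gives an element of $\mathcal F$, so $g\leq\gamma+u$ in $B$. Thus $\gamma+u$ is maximal, and Theorem \ref{thm: BT} gives $(\pi^*\omega+i\ddbar u)^N=0$.

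\emph{Continuity and uniqueness.} Let $f$ be any bounded $\pi^*\omega$-psh solution of the equation that tends to $v$ at each boundary point. We claim that
\begin{equation}\label{eq: comparison}
u\leq f_* .
\end{equation}
This finishes the proof. Taking $f=u$ shows that $u$ is continuous. Any such $f$ lies in $\mathcal F$, so $f\leq u\leq f_*\leq f$.

Suppose that \eqref{eq: comparison} fails. For small $t>0$, the function $\varphi:=(1-t)u+t(\rho+\min v)$ still exceeds $f_*$ somewhere, and $\pi^*\omega+i\ddbar\varphi\geq t\Omega$. The difference $\varphi-f_*$ is upper semicontinuous and has nonpositive limits at the boundary. It therefore attains a positive maximum $a$ at an interior point.

Choose coordinates $w$ centered at that point and a potential $\gamma$ of $\pi^*\omega$, both defined near $\{|w|\leq1\}$. For small $c>0$, the function
\[
g:=\gamma+\varphi-a-2c|w|^2
\]
is psh near this closed ball. By Theorem \ref{thm: BT}, $\Phi:=\gamma+f$ is maximal. By construction, $g(0)=\Phi_*(0)$, and $g\leq \Phi_*-2c$ on $\{|w|=1\}$. The function $(w,\eta)\mapsto g(w-\eta)-\Phi_*(w)$ is upper semicontinuous and the sphere is compact. So for all small $\eta\in\mathbb C^N$,
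\[
g(w-\eta)+c\leq \Phi(w),\qquad |w|=1 .
\]
By maximality the same inequality holds for $|w|<1$. At $w=\eta$ it reads $g(0)+c\leq \Phi(\eta)$. As this holds for all small $\eta$, we get $g(0)+c\leq \Phi_*(0)=g(0)$, a contradiction.
\end{proof}

The same barriers continue $u$ across the boundary, up to a small error.

\begin{prop}\label{prop: extension}
For every $\eps>0$, there are $t>0$ and a bounded function $\psi\in C(M)$ such that
\[
\pi^*\omega+i\ddbar\psi\geq t\Omega\ \text{ on }M,\qquad
\psi\geq u-3\eps\ \text{ on }D\times X,\qquad
\psi\leq v\ \text{ on }\partial D\times X .
\]
\end{prop}

\begin{proof}
For each $\zeta\in\partial D$, the function $v_\zeta+\beta$ from Lemma \ref{lem: barrier} is bounded, continuous and $\pi^*\omega$-psh on all of $M$. On $\partial D\times X$ it is at most $v$, and it exceeds $v-2\eps$ over a neighborhood of $\zeta$. By compactness, the maximum $b$ of finitely many of these functions satisfies
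\[
v-2\eps<b\leq v\quad\text{on }\partial D\times X .
\]
Define $\psi_0:=\max(u-2\eps,b)$ on $D\times X$ and $\psi_0:=b$ elsewhere. Since $u$ is continuous up to the boundary, $\psi_0=b$ near $\partial D\times X$. Hence $\psi_0$ is bounded, continuous and $\pi^*\omega$-psh on $M$. For small $t>0$, the function $\psi:=(1-t)\psi_0+t(\rho+\min v)$ has the three required properties.
\end{proof}

\section{Peak sections and quantization}\label{sec: quantization}

We need one way to pass from norms to potentials and one way to pass from sections to norms. The first is the same as in \cite[Section 5]{DW22}.

\begin{prop}\label{prop: FS psh}
If $V$ is Griffiths negative, then $(z,x)\mapsto FS_k^*(V_z)(x)$ is $\pi^*\omega$-psh on $D\times X$.
\end{prop}

\begin{proof}
We first check that $\log V$ is psh. It is upper semicontinuous. Let $\lambda\mapsto(z(\lambda),\xi(\lambda))$ be holomorphic near a closed disc, and let $q$ be a polynomial with $\log V_{z}(\xi)\leq\operatorname{Re}q$ on the boundary circle. The function $e^{-\operatorname{Re}q}V_z(\xi)=V_z(e^{-q}\xi)$ is subharmonic in $\lambda$ and at most $1$ on the circle. So $\log V_z(\xi)\leq\operatorname{Re}q$ on the whole disc, which is the standard criterion for subharmonicity.

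Now let $\sigma$ be a local holomorphic frame of $L$ on $X$. The functional $\delta_x(s):=s(x)/\sigma^k(x)$ depends holomorphically on $x$, and
\[
FS_k^*(V_z)(x)=\frac2k\log V_z(\delta_x)+\log|\sigma(x)|^2 .
\]
The first term on the right is psh, and $i\ddbar\log|\sigma|^2=-\omega$.
\end{proof}

\begin{prop}\label{prop: competitor}
Let $S\in H^0(M,L^k)$ satisfy $H_k(v_\zeta)(S_\zeta)\leq1$ for all $\zeta\in\partial D$. Then
\[
\frac1k\log|S|^2\leq FS_k^*(U^{\mathcal N,k})\quad\text{on }D\times X .
\]
\end{prop}

\begin{proof}
The map $z\mapsto S_z\in E_k$ is holomorphic, because the functionals $\ev_x$ span $E_k^*$. Therefore
\[
V_z(\xi):=\max\big\{|\xi(S_z)|,\ H_k^*(\min v)(\xi)\big\}
\]
is continuous and psh on $Y\times E_k^*$, and it is a norm for each $z$. At $z=\zeta\in\partial D$, both terms are at most $H_k^*(v_\zeta)(\xi)$: the first by the hypothesis on $S$, the second by monotonicity. Thus $V\in F_v^{\mathcal N,k}$, and $U_z^{\mathcal N,k}(\ev_x)\geq V_z(\ev_x)\geq|S(z,x)|$.
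\end{proof}

Both parts of Theorem \ref{thm: main} are contained in the next statement. Its proof uses two lemmas on holomorphic sections, which are proved directly afterwards.

\begin{theorem}\label{thm: quantization}
For every $\eps>0$, there is $k_0$ such that for all $k\geq k_0$,
\[
u-7\eps\leq FS_k^*(U^{\mathcal N,k})\leq FS_k^*(U^{\mathcal M,k})\leq u+\eps\quad\text{on }D\times X .
\]
\end{theorem}

\begin{proof}
The middle inequality holds because $F_v^{\mathcal N,k}\subset F_v^{\mathcal M,k}$.

For the upper bound, apply Lemma \ref{lem: mean value} below to the equicontinuous family $\{v_\zeta\}_{\zeta\in\partial D}$ on $X$. For all large $k$, it gives $|s(x)|^2\leq e^{k(v(\zeta,x)+\eps)}H_k(v_\zeta)(s)^2$ for all $s\in E_k$, $x\in X$ and $\zeta\in\partial D$. Hence every $V\in F_v^{\mathcal M,k}$ satisfies
\[
\limsup_{z\to\zeta}FS_k^*(V_z)(x)\leq\frac2k\log H_k^*(v_\zeta)(\ev_x)\leq v(\zeta,x)+\eps .
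\]
By Proposition \ref{prop: FS psh}, $FS_k^*(V)-\eps\in\mathcal F$, and so $FS_k^*(V)\leq u+\eps$. Taking the supremum over $V$ gives $FS_k^*(U^{\mathcal M,k})\leq u+\eps$.

For the lower bound, let $\psi$ be given by Proposition \ref{prop: extension}, and let $k$ be large enough for Lemma \ref{lem: peak} below. Given $p\in D\times X$, let $S$ be the section provided by that lemma. Since $\psi\leq v$ on the boundary, $H_k(v_\zeta)(S_\zeta)\leq H_k(\psi_\zeta)(S_\zeta)\leq1$ for $\zeta\in\partial D$. Proposition \ref{prop: competitor} now gives
\[
FS_k^*(U^{\mathcal N,k})(p)\geq\frac1k\log|S(p)|^2\geq\psi(p)-4\eps\geq u(p)-7\eps .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: mean value}
Let $(Z,dV)$ be $(X,\omega^n)$ or $(M,\Omega^N)$. Let $K\subset Z$ be compact, let $\Psi$ be an equicontinuous family of real functions on $Z$, and let $\eps>0$. There is $k_0$ such that
\[
\sup_K|s|^2e^{-k\psi}\leq e^{k\eps}\int_Z|s|^2e^{-k\psi}\,dV
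\qquad\text{for all } k\geq k_0,\ \psi\in\Psi,\ s\in H^0(Z,L^k).
\]
\end{lemma}

\begin{proof}
Cover $K$ by finitely many coordinate balls $\{|w|<1\}$ with the following property. Near $\{|w|\leq2\}$ there is a holomorphic frame $\sigma$ of $L$, and on this larger ball $\log|\sigma|^2-\psi$ has oscillation at most $\eps/2$ for every $\psi\in\Psi$. Write $s=f\sigma^k$. If $|w(p)|<1$, the mean value inequality gives $|f(p)|^2\leq C\int_{\{|w|<2\}}|f|^2\,dV$. Multiplying by the value of $(|\sigma|^2e^{-\psi})^k$ at $p$ yields the estimate with the factor $Ce^{k\eps/2}$. This is at most $e^{k\eps}$ for large $k$.
\end{proof}

\begin{lemma}\label{lem: peak}
Let $\psi\in C(M)$ satisfy $\pi^*\omega+i\ddbar\psi\geq t\Omega$ with $t>0$, and let $\eps>0$. There is $k_0$ such that for all $k\geq k_0$ and all $p\in\overline D\times X$, some $S\in H^0(M,L^k)$ satisfies
\[
\frac1k\log|S(p)|^2\geq\psi(p)-4\eps,\qquad H_k(\psi_z)(S_z)\leq1\ \text{ for all }z\in\overline D .
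\]
\end{lemma}

\begin{proof}
Every point of $M$ is the center of a coordinate ball $\{|w|<3\}$ on which $L$ has a holomorphic frame $\sigma$ with
\begin{equation}\label{eq: frame}
e^{-\eps}\leq|\sigma|^2e^{-\psi}\leq e^{\eps}.
\end{equation}
Finitely many of the smaller balls $\{|w|<1\}$ cover $\overline D\times X$, so it suffices to treat the points $p$ in one of them. Below, $C$ denotes constants independent of $p$ and $k$.

Fix a smooth function $0\leq\chi\leq1$ with compact support in $\{|w|<3\}$ and equal to $1$ on $\{|w|\leq2\}$. Put
\[
\tau:=N\chi\log|w-w(p)|^2 ,
\]
extended by zero to $M$. Then $\tau\leq C$, and $\tau$ is psh on $\{|w|<2\}$. On $\{2\leq|w|<3\}$ we have $|w-w(p)|\geq1$, so there $\tau\geq0$ and its second derivatives are bounded independently of $p$. Thus $i\ddbar\tau\geq-C\Omega$ on $M$. For all large $k$, independently of $p$, the metric $H:=h^ke^{-k\psi-\tau}$ on $L^k$ therefore satisfies
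\[
i\Theta(H)+\Ric\,\Omega\geq(kt-C)\,\Omega\geq\Omega .
\]
Theorem \ref{thm: hormander} gives a section $f$ with $\bar\partial f=\bar\partial(\chi\sigma^k)$ and
\[
\int_M|f|^2e^{-k\psi-\tau}\,\Omega^N\leq\int_M|\bar\partial\chi|_\Omega^2\,|\sigma^k|^2e^{-k\psi-\tau}\,\Omega^N\leq Ce^{k\eps}.
\]
The last step uses \eqref{eq: frame} and the fact that $\tau\geq0$ where $\bar\partial\chi\neq0$. Near $p$, the section $f$ is holomorphic and $e^{-\tau}=|w-w(p)|^{-2N}$ is not integrable, so $f(p)=0$.

The section $T:=\chi\sigma^k-f$ is holomorphic on $M$. By \eqref{eq: frame} and $\tau\leq C$,
\[
|T(p)|^2e^{-k\psi(p)}\geq e^{-k\eps},\qquad\int_M|T|^2e^{-k\psi}\,\Omega^N\leq Ce^{k\eps}.
\]
For large $k$, Lemma \ref{lem: mean value} with $\Psi=\{\psi\}$ gives $|T|^2e^{-k\psi}\leq Ce^{2k\eps}$ on $\overline D\times X$. Integrating over $X$, we get $H_k(\psi_z)(T_z)^2\leq Ce^{2k\eps}\leq e^{3k\eps}$ for all $z\in\overline D$, once $k$ is large. The section $S:=e^{-3k\eps/2}\,T$ has both required properties.
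\end{proof}

\begin{remark}
The upper bound uses \eqref{eq: boundary} only with $\xi'=\xi$ fixed, and the competitors in the lower bound are continuous up to $\partial D$. So the proof is unchanged if \eqref{eq: boundary} is imposed for each $\xi$ separately. Also, the maximum in Proposition \ref{prop: competitor} can be replaced by the root mean square of its two terms, at a cost of $k^{-1}\log2$. The competitors are then Hermitian. Hence Theorem \ref{thm: main} also holds for the envelope of the Hermitian members of $F_v^{\mathcal N,k}$.
\end{remark}

\begin{thebibliography}{CCRSW82}
\footnotesize
\setlength{\itemsep}{0pt}
\bibitem[BT76]{BT76} E. Bedford, B.A. Taylor, The Dirichlet problem for a complex Monge--Amp\`ere equation, Invent. Math. 37 (1976), 1--44.
\bibitem[BT82]{BT82} E. Bedford, B.A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.
\bibitem[Brm19]{Brm19} R. Berman, From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit, Math. Z. 291 (2019), 365--394.
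\bibitem[BD12]{BD12} R. Berman, J.-P. Demailly, Regularity of plurisubharmonic upper envelopes in big cohomology classes, Progr. Math. 296, Birkh\"auser, 2012, 39--66.
\bibitem[BK12]{BK12} R. Berman, J. Keller, Bergman geodesics, Lecture Notes in Math. 2038, Springer, 2012, 283--302.
\bibitem[Brn09]{Brn09} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. 169 (2009), 531--560.
\bibitem[Brn09b]{Brn09b} B. Berndtsson, Probability measures related to geodesics in the space of K\"ahler metrics, arXiv:0907.1806.
\bibitem[Bl13]{Bl13} Z. B\l ocki, The complex Monge--Amp\`ere equation in K\"ahler geometry, Lecture Notes in Math. 2075, Springer, 2013, 95--142.
\bibitem[BK07]{BK07} Z. B\l ocki, S. Ko\l odziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.
\bibitem[Bo70]{Bo70} E. Bombieri, Algebraic values of meromorphic maps, Invent. Math. 10 (1970), 267--287.
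\bibitem[Br56]{Br56} H.J. Bremermann, On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions, Math. Ann. 131 (1956), 76--86.
\bibitem[Br59]{Br59} H.J. Bremermann, On a generalized Dirichlet problem for plurisubharmonic functions and pseudo-convex domains. Characterization of \v Silov boundaries, Trans. Amer. Math. Soc. 91 (1959), 246--276.
\bibitem[Ca64]{Ca64} A.P. Calder\'on, Intermediate spaces and interpolation, the complex method, Studia Math. 24 (1964), 113--190.
\bibitem[CCRSW82]{CCRSW82} R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher, G. Weiss, A theory of complex interpolation for families of Banach spaces, Adv. Math. 43 (1982), 203--229.
\bibitem[CS93]{CS93} R. Coifman, S. Semmes, Interpolation of Banach spaces, Perron processes, and Yang--Mills, Amer. J. Math. 115 (1993), 243--278.
\bibitem[DW22]{DW22} T. Darvas, K.-R. Wu, Griffiths extremality, interpolation of norms, and K\"ahler quantization, J. Geom. Anal. 32 (2022); arXiv:1910.01782.
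\bibitem[De82]{De82} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.
\bibitem[De92]{De92} J.-P. Demailly, Regularization of closed positive currents and intersection theory, J. Algebraic Geom. 1 (1992), 361--409.
\bibitem[De12]{De12} J.-P. Demailly, Analytic methods in algebraic geometry, International Press, 2012.
\bibitem[DWZZ18]{DWZZ18} F. Deng, Z. Wang, L. Zhang, X. Zhou, New characterizations of plurisubharmonic functions and positivity of direct image sheaves, arXiv:1809.10371.
\bibitem[Fi25]{Fi25} S. Finski, Geometric quantization on big line bundles, arXiv:2512.10466.
\bibitem[GN16]{GN16} D. Gu, N.C. Nguyen, The Dirichlet problem for a complex Hessian equation on compact Hermitian manifolds with boundary, arXiv:1604.08029.
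\bibitem[HL11]{HL11} F.R. Harvey, H.B. Lawson, Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds, J. Differential Geom. 88 (2011), 395--482.
\bibitem[Ho65]{Ho65} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965), 89--152.
\bibitem[Kl91]{Kl91} M. Klimek, Pluripotential theory, Oxford University Press, 1991.
\bibitem[Li26]{Li26} Z. Liu, A Demailly-type approximation of singular Finsler metrics, arXiv:2609.22996.
\bibitem[OT87]{OT87} T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987), 197--204.
\bibitem[PS06]{PS06} D.H. Phong, J. Sturm, The Monge--Amp\`ere operator and geodesics in the space of K\"ahler potentials, Invent. Math. 166 (2006), 125--149.
\bibitem[Sl88]{Sl88} Z. S\l odkowski, Complex interpolation of normed and quasinormed spaces in several dimensions. I, Trans. Amer. Math. Soc. 308 (1988), 685--711.
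\bibitem[Ti90]{Ti90} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, J. Differential Geom. 32 (1990), 99--130.
\bibitem[Wa68]{Wa68} J.B. Walsh, Continuity of envelopes of plurisubharmonic functions, J. Math. Mech. 18 (1968), 143--148.
\bibitem[Wu23]{Wu23} K.-R. Wu, A Wess--Zumino--Witten type equation in the space of K\"ahler potentials in terms of Hermitian--Yang--Mills metrics, Anal. PDE 16 (2023), 341--366.
\end{thebibliography}

\end{document}
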